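\documentclass[10pt, reqno]{amsart}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\msf{T}}
\newcommand{\Tc}{\msf{T}^{\mathrm{c}}}
\newcommand{\A}{\msf{A}}
\newcommand{\CC}{\msf{C}}
\newcommand{\D}{\msf{D}}
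\newcommand{\y}{\msf{y}}
\newcommand{\Mod}[1]{\msf{Mod}(#1)}
\newcommand{\thick}{\msf{thick}}
\newcommand{\add}{\msf{add}}
\newcommand{\pgd}{\mathrm{pgldim}\,}
\newcommand{\kos}[2]{#1/\!\!/#2}
\newcommand{\stgf}[1]{\underline{\smash{\msf{GFlatCot}}}(#1)}
\newcommand{\stcm}[1]{\underline{\smash{\msf{CM}}}(#1)}

\title{Purity, countability, and Brown--Adams representability for singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Adams and Neeman, a compactly generated triangulated category satisfies Brown--Adams representability as soon as its compact objects form a countable category. We prove a converse. Suppose that there are countably many compact generators, and that the morphisms between any two compact objects form a finitely generated module over an equicharacteristic complete local ring, for instance a field. Then Brown--Adams representability holds if and only if there are only countably many isomorphism classes of compact objects. No enhancement is needed.

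It follows that the big singularity category of an equicharacteristic complete Gorenstein local ring, equivalently its stable category of Gorenstein flat cotorsion modules, satisfies Brown--Adams representability exactly when the ring has countable Cohen--Macaulay type. Among complex hypersurfaces, this singles out the simple singularities together with $A_{\infty}$ and $D_{\infty}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The singularity category of a Gorenstein ring $R$ is, by Buchweitz \cite{buchweitz}, the stable category $\stcm{R}$ of maximal Cohen--Macaulay modules. It sits as the compact objects inside a big singularity category, which may be realised either as Krause's category $\msf{K}_{\mathrm{ac}}(\msf{Inj}(R))$ of \cite{krstable}, or as the stable category $\stgf{R}$ of Gorenstein flat cotorsion modules. The second description was used by Bird \cite{bird} to study the pure structure of the big category, and to extend Kn\"{o}rrer periodicity to it.

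The theory of purity examines an object $X$ of a compactly generated triangulated category $\T$ through the functor $\y X=\Hom_{\T}(-,X)\vert_{\Tc}$ on the compact objects. One would therefore like to know how closely these functors reflect $\T$. The best that can happen is that every cohomological functor on $\Tc$ is of the form $\y X$, and that every natural transformation $\y X\to\y Y$ comes from a morphism $X\to Y$. In this case $\T$ is said to satisfy \emph{Brown--Adams representability}, and it can be recovered from $\Tc$ up to phantom maps.

Adams \cite{adams} established this property for the stable homotopy category. Neeman \cite{neeman} showed that it is equivalent to $\T$ having pure global dimension at most one, and that it holds whenever $\Tc$ has countably many objects and morphisms, up to equivalence. An example of Keller in the same paper shows that it can fail. The problem of deciding which categories have the property has since been approached one family at a time. Benson and Gnacadja \cite{bengna} treated stable module categories of finite groups, while Beligiannis \cite{bel} and Christensen, Keller and Neeman \cite{ckn} studied derived categories of rings, with a complete answer in terms of the module category for hereditary rings. Recently, Bird \cite{birdba} showed how to transfer the property along definable functors. As far as we know, there has been no general converse to Neeman's criterion, and no description of the singularities whose big singularity category has the property.

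In this paper we provide both. The main result is the following.

\begin{thm*}[\ref{main}]
Let $R$ be a complete Noetherian local ring containing a field. Let $\T$ be a triangulated category with a countable set of compact generators, such that $\Tc$ is $R$-linear with finitely generated Hom modules. Then $\T$ satisfies Brown--Adams representability if and only if it has only countably many isomorphism classes of compact objects.
\end{thm*}

One may take $R$ to be a field, so the theorem covers every such $\T$ with finite dimensional Hom spaces between compact objects. The field is arbitrary, and $\T$ is not assumed to be algebraic or topological. Note that only the objects are counted, since the Hom modules are usually uncountable. For singularity categories, the theorem identifies Brown--Adams representability with a classical condition from representation theory.

\begin{thm*}[\ref{gorenstein}, \ref{hypersurface}]
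Let $R$ be a complete Gorenstein local ring containing a field. Then $\stgf{R}$ satisfies Brown--Adams representability if and only if $R$ has countable Cohen--Macaulay type. In particular, a hypersurface singularity of positive dimension over $\mathbb{C}$ has this property if and only if it is simple, or of type $A_{\infty}$ or $D_{\infty}$.
\end{thm*}

The singularity is not required to be isolated. The list of hypersurfaces comes from the classification of Buchweitz, Greuel and Schreyer \cite{bgs} and Kn\"{o}rrer \cite{knorrer}.

Let us describe the proof, which passes through a chain condition. Call $\Tc$ \emph{$\aleph_{0}$-Noetherian} if every subfunctor of a representable functor is countably generated. An argument going back to Jensen \cite{jensen} shows that this forces the pure global dimension to be at most one. In Section~\ref{sec:chain} we prove the converse under a mild hypothesis, which involves no base ring.

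\begin{thm*}[\ref{chain}]
Let $\T$ be a compactly generated triangulated category in which no functor $\y C$, with $C$ compact, contains an uncountable direct sum of non-zero subfunctors. Then $\T$ satisfies Brown--Adams representability if and only if $\Tc$ is $\aleph_{0}$-Noetherian.
\end{thm*}

It remains to count objects, knowing only that subfunctors are countably generated. The difficulty is that, without an enhancement, the cones of an algebraic family of morphisms need not form an algebraic family. In Section~\ref{sec:families} we work instead with the ranks of the induced maps on Hom spaces, which do vary algebraically. We show that the chain condition leaves only countably many possibilities for these ranks, and that the ranks determine the cone up to a countable ambiguity. This settles the case of a field. In Section~\ref{sec:counting} we show that compact objects have support of dimension at most one, and then reach complete local rings by applying the case of a field to a field of Laurent series. Singularity categories are the subject of Section~\ref{sec:singularities}.

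\section{Preliminaries}

We begin by fixing terminology for functor categories, purity, and triangulated categories linear over a local ring. Throughout, finite sets are countable, and $\omega_{1}$ is the first uncountable ordinal.

\subsection{Modules over small categories}

\begin{chunk}
Let $\CC$ be an essentially small additive category. A \emph{$\CC$-module} is an additive functor $\CC^{\mathrm{op}}\to\msf{Ab}$, and these form a Grothendieck category $\Mod{\CC}$. For $C\in\CC$ we write $\y C=\Hom_{\CC}(-,C)$, and we call coproducts of such functors \emph{free}. An \emph{element} of a module $F$ is an element of $F(Z)$ for some $Z\in\CC$, so it makes sense to speak of the submodule generated by a set of elements.

We say that $\CC$ is \emph{$\aleph_{0}$-Noetherian} if every submodule of every $\y C$ is countably generated. We write $\add(C)$ for the summands of finite direct sums of copies of $C$.
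\end{chunk}

\begin{lem}\label{basic}
Suppose that $\CC$ is $\aleph_{0}$-Noetherian, and let $F$ be a countably generated $\CC$-module.
\begin{enumerate}
\item Every submodule of $F$ is countably generated.
\item If $(I_{\alpha})_{\alpha<\omega_{1}}$ are submodules of $F$, then $I_{\alpha}\subseteq\sum_{\beta<\alpha}I_{\beta}$ for some $\alpha$.
\item Full additive subcategories of $\CC$, quotients of $\CC$ by ideals, and the idempotent completion of $\CC$ are $\aleph_{0}$-Noetherian.
\end{enumerate}
\end{lem}

\begin{proof}
The modules all of whose submodules are countably generated are closed under extensions, quotients and unions of countable chains, which gives (1). For (2), the sum of all the $I_{\alpha}$ is countably generated, so it equals $\sum_{\beta<\alpha}I_{\beta}$ for some $\alpha$.

For (3), let $\D\subseteq\CC$ be a full additive subcategory and $I$ a submodule of $\Hom_{\D}(-,C)$. The submodule of $\y C$ generated by $I$ restricts to $I$ on $\D$. It is generated by countably many elements of $I$, and these then generate $I$. In the other two cases the modules may be regarded as $\CC$-modules, and the representable ones are quotients of representable $\CC$-modules.
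\end{proof}

\subsection{Purity and Brown--Adams representability}

\begin{chunk}\label{flat}
Suppose that $\CC$ is triangulated. The finitely presented $\CC$-modules are closed under kernels, cokernels and extensions. Each of them embeds in a representable module, since the cokernel of $\y f$ embeds in $\y(\mathrm{cone}\,f)$. By \cite[Lemma 2.7]{krsmash}, the following are equivalent for a $\CC$-module $F$:
\begin{enumerate}
\item $F$ is a cohomological functor;
\item $F$ is flat;
\item $\Ext^{1}(G,F)=0$ for every finitely presented module $G$.
\end{enumerate}
In particular, projective and injective modules are flat. If two terms of a short exact sequence are cohomological then so is the third, hence syzygies and cosyzygies of flat modules are flat. It follows that $\Ext^{i}(G,F)=0$ for all $i>0$ when $G$ is finitely presented and $F$ is flat.
\end{chunk}

\begin{chunk}\label{pgldim}
Let $\T$ be a compactly generated triangulated category. Then $\Tc$ is idempotent complete, and it is the thick closure of any set of compact generators. The \emph{pure global dimension} $\pgd\T$ is the supremum of the projective dimensions of the $\Tc$-modules $\y X$, for $X\in\T$. It is also the supremum of the projective dimensions of all flat $\Tc$-modules \cite[Proposition 11.2]{bel}. By \cite{neeman} and \cite[Theorem 11.8]{bel}, the following are equivalent:
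\begin{enumerate}
\item $\T$ satisfies Brown--Adams representability;
\item the functor $\y\colon\T\to\Mod{\Tc}$ is full;
\item $\pgd\T\leq 1$.
\end{enumerate}
\end{chunk}

\subsection{Triangulated categories over a complete local ring}

\begin{chunk}\label{finite}
Let $(R,\mf{m})$ be a complete Noetherian local ring. A triangulated category $\CC$ is \emph{$R$-linear} if its Hom sets are $R$-modules, composition is bilinear, and $\Sigma$ is linear. We call $\CC$ \emph{$R$-finite} if, in addition, it is essentially small and idempotent complete, and its Hom modules are finitely generated. Endomorphism rings are then semiperfect, so $\CC$ is a Krull--Schmidt category. In particular $\add(C)$ has countably many isomorphism classes for every $C\in\CC$.

An ideal $\mf{a}$ \emph{annihilates} $C$ if $\mf{a}\cdot\Id_{C}=0$. The objects annihilated by some power of $\mf{a}$ form a thick subcategory, and for $\mf{a}=\mf{m}$ we call them \emph{torsion}. Given $x\in R$, we write $\kos{C}{x}$ for a cone of $x\cdot\Id_{C}$. This object is annihilated by $x^{2}$.
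\end{chunk}

\begin{lem}\label{uniform}
If $\CC$ is $R$-finite, then no module $\y C$ contains an infinite direct sum of non-zero submodules.
\end{lem}

\begin{proof}
Let $(-)^{\vee}$ denote Matlis duality over $R$. The covariant functor $(\y C)^{\vee}$ is homological, hence flat, and $\y C\simeq(\y C)^{\vee\vee}$ because $R$ is complete. Thus
\[
\Hom(-,\y C)\simeq\bigl(-\otimes_{\CC}(\y C)^{\vee}\bigr)^{\vee}
\]
is exact, that is, $\y C$ is injective. Since $\CC$ is Krull--Schmidt, $\y C$ is a finite direct sum of indecomposable injective modules. These are uniform, so $\y C$ has finite uniform dimension.
\end{proof}

\section{Pure global dimension and countably generated subfunctors}\label{sec:chain}

In this section $\T$ is any compactly generated triangulated category, and all modules are $\Tc$-modules. We first record an upper bound, whose proof is the standard one for rings; compare \cite{jensen}.

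\begin{lem}\label{upper}
Let $n\geq 0$. If every submodule of a representable module is generated by at most $\aleph_{n}$ elements, then $\pgd\T\leq n+1$.
\end{lem}

\begin{proof}
We use the lemma of Auslander and Eklof \cite[Lemma 6.2]{gt}: if $M$ is the union of a continuous chain $(M_{\alpha})$ with $M_{0}=0$, and $\Ext^{i}(M_{\alpha+1}/M_{\alpha},F)=0$ for all $\alpha$ and a fixed $i>0$, then $\Ext^{i}(M,F)=0$.

Let $F$ be flat, and let $I\subseteq\y C$ be generated by at most $\aleph_{n}$ elements. We claim that $\Ext^{i}(I,F)=0$ for $i>n$. If $n=0$, then $I$ is the union of a countable chain of finitely generated submodules. These are finitely presented, as are their quotients by one another, so the claim follows from \ref{flat}. If $n>0$, then $I$ is the union of a continuous chain of submodules $I_{\alpha}$ with at most $\aleph_{n-1}$ generators. By induction $\Ext^{i}(I_{\alpha},F)=0$ for $i\geq n$, hence $\Ext^{i}(I_{\alpha+1}/I_{\alpha},F)=0$ for $i>n$, and the claim follows again.

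By Baer's criterion, every flat module now has injective dimension at most $n+1$. If $F$ is flat then so are its syzygies, and therefore
\[
\Ext^{1}(\Omega^{n+1}F,\Omega^{n+2}F)\simeq\Ext^{n+2}(F,\Omega^{n+2}F)=0.
\]
Thus $\Omega^{n+1}F$ is projective.
\end{proof}

We now turn to the converse for $n=0$. Extracting cardinality bounds from a short projective resolution is an idea which goes back to Osofsky \cite{osofsky}. What is particular to triangulated categories is that finitely presented modules embed in representable ones.

\begin{thm}\label{chain}
Suppose that no module $\y C$, with $C\in\Tc$, contains an uncountable direct sum of non-zero submodules. Then $\T$ satisfies Brown--Adams representability if and only if $\Tc$ is $\aleph_{0}$-Noetherian.
\end{thm}

\begin{proof}
One implication is Lemma~\ref{upper} together with \ref{pgldim}. For the other, assume that $\pgd\T\leq 1$, and let $I\subseteq\y C$ be a submodule. Embed $\y C/I$ in an injective module $E$. As $E$ is flat, there is an exact sequence
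\[
0\to P_{1}\to P_{0}\to E\to 0
\]
with $P_{0}$ free and $P_{1}$ projective. After adding a large free module to both, we may assume that $P_{1}=\bigoplus_{\lambda\in\Lambda}\y D_{\lambda}$ is free as well. Lift the map $\y C\to E$ to $\varphi\colon\y C\to P_{0}$, so that $I=\varphi^{-1}(P_{1})$.

For a subset $J\subseteq\Lambda$, set $P_{J}=\bigoplus_{\lambda\in J}\y D_{\lambda}$ and $I_{J}=\varphi^{-1}(P_{J})$. Then $I$ is the directed union of the $I_{J}$ with $J$ finite, and
\begin{equation}\label{intersection}
I_{J}\cap I_{J'}=I_{J\cap J'}
\end{equation}
for all subsets $J$ and $J'$. If $J$ is finite, then $P_{J}$ and the image of $\varphi$ lie in a representable summand $\y D$ of $P_{0}$. Hence $I_{J}$, being the kernel of $\y C\to\y D/P_{J}$, is finitely presented.

Suppose that $I$ is not countably generated. We may then recursively choose finite subsets $J_{\alpha}\subseteq\Lambda$, for $\alpha<\omega_{1}$, such that the modules $I_{J_{\alpha}}$ are pairwise distinct. By the $\Delta$-system lemma \cite[Theorem 9.18]{jech}, there are an uncountable set $\Gamma\subseteq\omega_{1}$ and a finite set $J$ such that $J_{\alpha}\cap J_{\beta}=J$ for all distinct $\alpha,\beta\in\Gamma$. Removing at most one element of $\Gamma$, we may assume that $I_{J_{\alpha}}\neq I_{J}$ for all $\alpha\in\Gamma$. Applying \eqref{intersection} to $J_{\alpha}$ and the union of the remaining sets gives
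\[
I_{J_{\alpha}}\cap\sum_{\beta\in\Gamma\setminus\{\alpha\}}I_{J_{\beta}}=I_{J}.
\]
Therefore the non-zero modules $I_{J_{\alpha}}/I_{J}$ form an uncountable direct sum inside $\y C/I_{J}$. The latter is finitely presented, so it embeds in a representable module by \ref{flat}. This contradicts the hypothesis.
\end{proof}

\begin{ex}\label{line}
The hypothesis of Theorem~\ref{chain} cannot be omitted. Let $k$ be an uncountable field and $\T=\D(k[t])$. The ring $k[t]$ is hereditary of pure global dimension one, so $\T$ satisfies Brown--Adams representability by \cite{ckn}. However, the kernels of the elements $t-\lambda$, for $\lambda\in k$, acting on $\y(k[t])$ are non-zero and their sum is direct. Thus $\Tc$ is not $\aleph_{0}$-Noetherian.
\end{ex}

\section{Families of morphisms and their cones}\label{sec:families}

The goal of this section is to show that, in an $\aleph_{0}$-Noetherian category, the morphisms from a torsion object to any given object have only countably many cones.

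\subsection{Counting ranks}

The first step does not involve a triangulation. Let $k$ be a field and $\A$ an essentially small additive $k$-linear category with finite dimensional Hom spaces. A morphism $f\colon U\to U'$ of finitely generated $\A$-modules has a \emph{rank profile}
\[
\rho_{f}\colon Z\mapsto\mathrm{rank}_{k}\bigl(f_{Z}\colon U(Z)\to U'(Z)\bigr),
\]
which is a function on the objects of $\A$.

\begin{prop}\label{ranks}
Suppose that $\A$ is $\aleph_{0}$-Noetherian, and let $U$ and $U'$ be finitely generated $\A$-modules. Then the morphisms $U\to U'$ have only countably many rank profiles.
\end{prop}

\begin{proof}
The space $\Hom(U,U')$ is finite dimensional. Choose a basis $e_{1},\dots,e_{N}$, identify the space with $k^{N}$, and give it the Zariski topology. Suppose that the statement fails, and let $V\subseteq k^{N}$ be minimal among the closed subsets on which uncountably many rank profiles occur. Then $V$ is irreducible, so the ring $S$ of polynomial functions on $V$ is a finitely generated domain over $k$. A point $r\in V$ gives a maximal ideal $\mf{m}_{r}$ of $S$, and we write $k_{r}=S/\mf{m}_{r}\simeq k$.

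\emph{Step 1: points in general position.} We recursively choose $r_{\alpha}\in V$, for $\alpha<\omega_{1}$. Let $k_{\alpha}\subseteq k$ be the countable subfield generated by the coordinates of the $r_{\beta}$ with $\beta<\alpha$. The polynomials over $k_{\alpha}$ which do not vanish on $V$ cut out countably many proper closed subsets of $V$, and each of these carries only countably many rank profiles. Take $r_{\alpha}$ outside all these subsets, and with a rank profile different from those of the earlier points. We claim that
\begin{equation}\label{general}
\text{a non-zero element of $S$ vanishes at only finitely many of the $r_{\alpha}$.}
\end{equation}
Indeed, suppose that a polynomial $g$ vanishes at $r_{\alpha_{1}},r_{\alpha_{2}},\dots$, where $\alpha_{1}<\alpha_{2}<\cdots$. Let $W_{i}$ be the space of polynomials of degree at most $\deg g$ which vanish at $r_{\alpha_{1}},\dots,r_{\alpha_{i}}$. Then $W_{i}=W_{i+1}$ for some $i$. The space $W_{i}$ has a basis of polynomials over $k_{\alpha_{i+1}}$. They vanish at $r_{\alpha_{i+1}}$, and so on all of $V$ by the choice of that point. As $g\in W_{i}$, it is zero in $S$.

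The regular locus of $S$ is open and non-empty. By \eqref{general} we may therefore discard finitely many points, and assume that $S$ is regular at every $r_{\alpha}$.

\emph{Step 2: the universal cokernel.} Let $t_{1},\dots,t_{N}\in S$ be the coordinate functions, and define $F$ by the exact sequence
\[
U\otimes_{k}S\xrightarrow{\ \sum e_{i}\otimes t_{i}\ }U'\otimes_{k}S\to F\to 0.
\]
Each $F(Z)$ is a finitely generated $S$-module, and
\[
\rho_{r}(Z)=\dim_{k}U'(Z)-\dim_{k}\bigl(F(Z)\otimes_{S}k_{r}\bigr).
\]
If $F(Z)$ is free at $r$, then the last term is the rank of $F(Z)$ over $S$, which does not depend on $r$. Since our points have distinct rank profiles, there is at most one of them at which every $F(Z)$ is free, and we discard it. For each $\alpha$, choose an object $Z_{\alpha}$ such that $F(Z_{\alpha})$ is not free at $r_{\alpha}$. Let $j_{\alpha}$ be the projective dimension of its localisation at $r_{\alpha}$, so that $1\leq j_{\alpha}<\infty$.

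As $S$ has countable dimension over $k$, the $\A$-module $F$ is countably generated. Repeated use of Lemma~\ref{basic}(1) yields a resolution $P_{\bullet}\to F$, with $S$-linear maps, in which
\[
P_{j}=\bigoplus_{n\in\mathbb{N}}\y C_{j,n}\otimes_{k}S
\]
for objects $C_{j,n}\in\A$. For every $Z$, the complex $P_{\bullet}(Z)$ is a free resolution of the $S$-module $F(Z)$.

\emph{Step 3: separating one point from the others.} Fix $\alpha$, and abbreviate $Z=Z_{\alpha}$, $j=j_{\alpha}$, $r=r_{\alpha}$ and $M=F(Z)$. Then $\Ext^{j}_{S}(M,k_{r})\neq 0$. The map
\[
\Ext^{j}_{S}(M,S)\to\Ext^{j}_{S}(M,k_{r})
\]
is surjective, for its cokernel is annihilated by $\mf{m}_{r}$ and embeds in $\Ext^{j+1}_{S}(M,\mf{m}_{r})$, whose localisation at $\mf{m}_{r}$ is zero. Moreover, $\Ext^{j}_{S}(M,k_{r})$ is the $k$-dual of $\mathrm{H}_{j}(P_{\bullet}(Z)\otimes_{S}k_{r})$. Consequently there are an $S$-linear map $\varphi\colon P_{j}(Z)\to S$ which vanishes on the image of $P_{j+1}(Z)$, and a cycle $z\in P_{j}(Z)\otimes_{S}k_{r}$, such that $(\varphi\otimes k_{r})(z)\neq 0$.

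By generic freeness and \eqref{general}, the module $M$ is free at all but finitely many $r_{\beta}$. Multiply $\varphi$ by an element of $S$ which does not vanish at $r_{\alpha}$, but vanishes at the other exceptional points. At a point where $M$ is free, every cycle of degree $j$ is a boundary. We have therefore arranged that
\begin{equation}\label{separate}
\text{$\varphi\otimes k_{r_{\beta}}$ vanishes on the cycles in $P_{j}(Z)\otimes_{S}k_{r_{\beta}}$ for every $\beta\neq\alpha$.}
\end{equation}
Choose $m_{\alpha}$ such that $z\in\Hom(Z,D)$, where $D=\bigoplus_{n\leq m_{\alpha}}C_{j,n}$. As $\Hom(Z,D)$ is finite dimensional, there is a $d_{\alpha}$ such that $\varphi$ maps $\Hom(Z,D)\otimes 1$ into the space $S_{\leq d_{\alpha}}$ of functions given by polynomials of degree at most $d_{\alpha}$.

\emph{Step 4: the contradiction.} There is an uncountable set $\Gamma$ of indices on which $(j_{\alpha},m_{\alpha},d_{\alpha})$ has a constant value $(j,m,d)$, so that $D$ is the same for all $\alpha\in\Gamma$. For $\beta\in\Gamma$, let $K_{\beta}\subseteq\y D$ be the kernel of
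\[
\y D\hookrightarrow P_{j}\otimes_{S}k_{r_{\beta}}\to P_{j-1}\otimes_{S}k_{r_{\beta}}.
\]
Let $L$ be the $k$-dual of $S_{\leq d}$, let $\varepsilon_{\beta}\in L$ be evaluation at $r_{\beta}$, and set
\[
I_{\beta}=K_{\beta}\otimes_{k}k\varepsilon_{\beta}\subseteq\y D\otimes_{k}L.
\]
The module on the right is finitely generated. Given $\alpha\in\Gamma$, take $\varphi$ and $z$ as in Step 3, and consider the linear form
\[
\Hom(Z_{\alpha},D)\otimes_{k}L\to k,\qquad v\otimes\ell\mapsto\ell(\varphi(v\otimes 1)).
\]
It vanishes on $I_{\beta}(Z_{\alpha})$ for all $\beta\neq\alpha$ by \eqref{separate}, but not on $z\otimes\varepsilon_{\alpha}\in I_{\alpha}(Z_{\alpha})$. So none of the uncountably many modules $I_{\alpha}$ is contained in the sum of the others, contrary to Lemma~\ref{basic}(2).
\end{proof}

\subsection{Recovering a cone from ranks}

Let $(R,\mf{m})$ be a complete Noetherian local ring containing a field. By Cohen's theorem it has a coefficient field, which we denote by $k$. Let $\CC$ be an $R$-finite triangulated category. If $A\in\CC$ is torsion, then every $\Hom(Z,A)$ is finite dimensional over $k$. Hence any morphism $f\colon A\to B$ has a rank profile $\rho_{f}(Z)=\mathrm{rank}_{k}\,\Hom(Z,f)$.

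Auslander \cite{auslander} showed that a finite dimensional module is determined by the dimensions of its Hom spaces. Bongartz \cite{bongartz} gave a proof using approximations, and a triangulated version appears in \cite{jsz}. The next proof adapts that method. As $B$ need not be torsion, the relevant dimensions may be infinite, and we replace them by an index.

\begin{prop}\label{cones}
Let $A\in\CC$ be torsion, and let $f,f'\colon A\to B$ be morphisms with cones $Y$ and $Y'$. If $\rho_{f}=\rho_{f'}$, then $Y\in\add(Y'\oplus\Sigma Y')$.
\end{prop}

\begin{proof}
For $X\in\CC$ and a finitely presented module $G$, set $h_{X}(G)=\Hom(G,\y X)$. By \ref{flat}, the functor $h_{X}$ is exact on finitely presented modules. The morphism $B\to Y$ induces a natural map
\[
\theta(G)\colon h_{B}(G)\to h_{Y}(G).
\]
Its kernel is $\Hom(G,\mathrm{Im}\,\y f)$, which is finite dimensional since $\mathrm{Im}\,\y f$ has finite dimensional values. The cokernel of $\theta(\y Z)$ embeds in $\Hom(Z,\Sigma A)$, so it is finite dimensional too. For general $G$, choose an exact sequence $0\to G_{1}\to\y Z\to G\to 0$. The snake lemma gives an exact sequence
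\[
\mathrm{Ker}\,\theta(G_{1})\to\mathrm{Coker}\,\theta(G)\to\mathrm{Coker}\,\theta(\y Z),
\]
whence $\mathrm{Coker}\,\theta(G)$ is finite dimensional. We may thus define
\[
\mathrm{ind}_{f}(G)=\dim_{k}\mathrm{Coker}\,\theta(G)-\dim_{k}\mathrm{Ker}\,\theta(G).
\]
This is additive on short exact sequences, and
\[
\mathrm{ind}_{f}(\y Z)=\dim_{k}\Hom(Z,\Sigma A)-\rho_{f}(\Sigma^{-1}Z)-\rho_{f}(Z).
\]
Hence $\iota=\mathrm{ind}_{f}-\mathrm{ind}_{f'}$ is additive and vanishes on representable modules. Observe also that
\begin{equation}\label{positive}
h_{Y'}(G)=0\quad\text{implies}\quad\iota(G)=\dim_{k}h_{Y}(G).
\end{equation}
Indeed, in this case $h_{B}(G)$ is finite dimensional, of dimension $-\mathrm{ind}_{f'}(G)$. Then $h_{Y}(G)$ is finite dimensional as well, and $\mathrm{ind}_{f}(G)=\dim_{k}h_{Y}(G)-\dim_{k}h_{B}(G)$.

Now choose a morphism
\[
g\colon Y\to W=(Y')^{a}\oplus(\Sigma Y')^{b}
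\]
whose components generate the $R$-modules $\Hom(Y,Y')$ and $\Hom(Y,\Sigma Y')$. Complete it to a triangle $X\to Y\to W\to\Sigma X$, and let $G$ and $G'$ be the kernels of $\y g$ and $\y\Sigma^{-1}g$ respectively. The exact sequence
\[
0\to G'\to\y\Sigma^{-1}Y\to\y\Sigma^{-1}W\to\y X\to G\to 0
\]
shows that $\iota(G)+\iota(G')=0$. By exactness of $h_{Y'}$, the groups $h_{Y'}(G)$ and $h_{Y'}(G')$ are the cokernels of $\Hom(g,Y')$ and $\Hom(\Sigma^{-1}g,Y')$, and both are zero by the choice of $g$. It follows from \eqref{positive} that $h_{Y}(G)=0$. As $G$ is a submodule of $\y Y$, this means that $G=0$. So $g$ is a monomorphism in a triangulated category, and therefore splits.
\end{proof}

Combining the two propositions gives the result we were aiming for.

\begin{cor}\label{countcones}
Suppose that $\CC$ is $R$-finite and $\aleph_{0}$-Noetherian, and let $A\in\CC$ be torsion.
\begin{enumerate}
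\item For every $B\in\CC$, the cones of the morphisms $A\to B$ form countably many isomorphism classes.
\item The category $\thick(A)$ has countably many isomorphism classes of objects.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\mf{m}^{e}$ annihilates $A$, and let $\A$ be the quotient of $\CC$ by the ideal $\mf{m}^{e}\Hom(-,-)$. It has finite dimensional Hom spaces over $k$, and is $\aleph_{0}$-Noetherian by Lemma~\ref{basic}(3). Set $U=\y A$, and let $U'\subseteq\y B$ be the sum of the images of all morphisms $\y A\to\y B$. Since $\Hom(A,B)$ is finitely generated, $U'$ is a quotient of a finite sum of copies of $U$. So $U$ and $U'$ are finitely generated $\A$-modules. By Proposition~\ref{ranks}, the morphisms $A\to B$ have countably many rank profiles. By Proposition~\ref{cones} and \ref{finite}, each profile accounts for only countably many cones. This proves (1).

For (2), let $\msf{X}_{0}$ be the closure of $\{A\}$ under shifts, finite direct sums and summands. Let $\msf{X}_{n+1}$ be the closure, under the same operations, of the cones of morphisms in $\msf{X}_{n}$. All these objects are torsion. By (1) and the Krull--Schmidt property, each $\msf{X}_{n}$ has countably many isomorphism classes, and their union is $\thick(A)$.
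\end{proof}

\section{Counting the compact objects}\label{sec:counting}

Over a field every object is torsion, and Corollary~\ref{countcones} is all that is needed. To treat the other objects over a complete local ring, we first bound the dimension of their supports. The use of countable prime avoidance here follows Huneke and Leuschke \cite{hl}, who bounded the singular locus of a ring of countable Cohen--Macaulay type.

\begin{prop}\label{dimension}
Let $R$ be a complete Noetherian local ring, and suppose that $\CC$ is $R$-finite and $\aleph_{0}$-Noetherian. If $\mf{a}$ is the annihilator of an object $C\in\CC$, then $\dim R/\mf{a}\leq 1$.
\end{prop}

\begin{proof}
Suppose that $\mf{q}\supseteq\mf{a}$ is a prime with $\dim R/\mf{q}\geq 2$. The maximal ideal of $R/\mf{q}$ is the union of the primes of height one. In a complete local ring, an ideal contained in a countable union of primes lies in one of them \cite{sharpvamos}, so $R/\mf{q}$ has uncountably many primes of height one. A non-zero element lies in only finitely many of them. We may therefore recursively choose, for $\alpha<\omega_{1}$, primes $\mf{p}_{\alpha}\supseteq\mf{q}$ of height one over $\mf{q}$, and elements $x_{\alpha}\in\mf{p}_{\alpha}\setminus\mf{q}$, such that $x_{\beta}\notin\mf{p}_{\alpha}$ for $\beta<\alpha$.

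Let $I_{\alpha}\subseteq\y C$ be the kernel of multiplication by $x_{\alpha}$. By Lemma~\ref{basic}(2), there is an $\alpha$ with $I_{\alpha}\subseteq\sum_{\beta<\alpha}I_{\beta}$. Consider the triangle
\[
\Sigma^{-1}(\kos{C}{x_{\alpha}})\xrightarrow{\ u\ }C\xrightarrow{\ x_{\alpha}\ }C\to\kos{C}{x_{\alpha}}.
\]
As $u$ is an element of $I_{\alpha}$, it is annihilated by a product $w$ of finitely many $x_{\beta}$ with $\beta<\alpha$, and $w\notin\mf{p}_{\alpha}$. The triangle then shows that $w\cdot\Id_{C}\in x_{\alpha}\End(C)$. Hence $\End(C)_{\mf{p}_{\alpha}}=x_{\alpha}\End(C)_{\mf{p}_{\alpha}}$, and this module is zero by Nakayama's lemma. That is impossible, because $\mf{p}_{\alpha}\supseteq\mf{a}$.
\end{proof}

\begin{chunk}\label{localise}
Let us recall how to invert an element $x\in R$ in a category $\D=\thick(C)$. Write $\D[x^{-1}]$ for the Verdier quotient $\D/\thick(\kos{C}{x})$. There $x$ acts invertibly on $C$, and so on every object by the five lemma. We have
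\[
\Hom_{\D[x^{-1}]}(X,Y)\simeq\Hom_{\D}(X,Y)[x^{-1}].
\]
To see this, recall that every object of $\thick(\kos{C}{x})$ is annihilated by a power of $x$. If $s\colon X'\to X$ has its cone in that subcategory, then some $x^{n}\cdot\Id_{X}$ factors through $s$. So every morphism in the quotient is a fraction with denominator a power of $x$. A morphism of $\D$ which vanishes in the quotient factors through an object of $\thick(\kos{C}{x})$, and is thus annihilated by a power of $x$.
\end{chunk}

\begin{prop}\label{countable}
Let $R$ be a complete Noetherian local ring containing a field, and suppose that $\CC$ is $R$-finite and $\aleph_{0}$-Noetherian. Then $\thick(C)$ has countably many isomorphism classes of objects for every $C\in\CC$.
\end{prop}

\begin{proof}
Set $\D=\thick(C)$, and let $\mf{a}$ be the annihilator of $C$. We may assume that $C\neq 0$. By Proposition~\ref{dimension} there is an $x\in\mf{m}$ such that $R/(\mf{a},x)$ is Artinian. Every object of $\D$ is annihilated by a power of $\mf{a}$. In particular $\kos{C}{x}$ is torsion, so $\thick(\kos{C}{x})$ has countably many isomorphism classes by Corollary~\ref{countcones}(2).

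We next count the objects of $\D[x^{-1}]$. Let $k$ be a coefficient field, and consider the map $k[[t]]\to R$ sending $t$ to $x$. Each ring $R/\mf{a}^{n}$ is a finite $k[[t]]$-module, so the Hom modules of $\D$ are finitely generated over $k[[t]]$. By \ref{localise}, the category $\D[x^{-1}]$ is linear over the field $k((t))$, with finite dimensional Hom spaces. It is also $\aleph_{0}$-Noetherian. Indeed, a submodule of $\Hom_{\D}(-,X)[x^{-1}]$ is generated by its preimage in $\Hom_{\D}(-,X)$, and this preimage is countably generated by Lemma~\ref{basic}(3).

The idempotent completion of $\D[x^{-1}]$ is triangulated by \cite{bs}. It is therefore a $k((t))$-finite and $\aleph_{0}$-Noetherian category, and it is the thick closure of $C$. Applying Corollary~\ref{countcones}(2) over the field $k((t))$, we find a countable set $\msf{Y}$ of objects of $\D$ which represents every isomorphism class in $\D[x^{-1}]$.

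Finally, let $X\in\D$. By \ref{localise} there is a morphism $Y\to X$ in $\D$, with $Y\in\msf{Y}$, which becomes invertible in $\D[x^{-1}]$. This gives a triangle
\[
A\to Y\to X\to\Sigma A
\]
with $A\in\thick(\kos{C}{x})$. There are countably many choices for the pair $(A,Y)$ up to isomorphism, and $A$ is torsion. By Corollary~\ref{countcones}(1), each pair gives only countably many objects $X$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a complete Noetherian local ring containing a field. Let $\T$ be a triangulated category with a countable set of compact generators, such that $\Tc$ is $R$-linear with finitely generated Hom modules. Then the following are equivalent:
\begin{enumerate}
\item $\T$ satisfies Brown--Adams representability;
\item $\Tc$ is $\aleph_{0}$-Noetherian;
\item $\Tc$ has countably many isomorphism classes of objects.
\end{enumerate}
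\end{thm}

\begin{proof}
The category $\Tc$ is $R$-finite, so (1) and (2) are equivalent by Lemma~\ref{uniform} and Theorem~\ref{chain}. If $C_{1},C_{2},\dots$ are compact generators, then $\Tc$ is the union of the categories $\thick(C_{1}\oplus\cdots\oplus C_{n})$. Thus (2) implies (3) by Proposition~\ref{countable}. Conversely, assume (3) and let $I\subseteq\y C$. Each $I(Z)$ is a finitely generated $R$-module, and there are only countably many $Z$ to consider, so $I$ is countably generated.
\end{proof}

\begin{ex}
Taking $R$ to be a field $k$, the theorem applies to $\D(\Lambda)$ and $\msf{K}(\msf{Inj}(\Lambda))$ for any finite dimensional $k$-algebra $\Lambda$. It also applies to the stable module category of $\Lambda$ when $\Lambda$ is self-injective, and to $\D(\msf{Qcoh}(X))$ for any proper $k$-scheme $X$. Condition (3) is one of the notions of discreteness for triangulated categories compared in \cite{bpp}.
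\end{ex}

\begin{rem}
Example~\ref{line} shows that $R$ cannot be replaced by an arbitrary Noetherian ring. The assumption on the generators is needed too: the product of uncountably many copies of $\D(k)$ has pure global dimension zero. Without that assumption the proof still shows that (1) and (2) are equivalent, and that they imply the countability of $\thick(C)$ for each compact $C$.

Theorem~\ref{chain} and Proposition~\ref{dimension} hold in mixed characteristic. Our proof of Corollary~\ref{countcones} uses a coefficient field, and we leave open whether Theorem~\ref{main} holds without one.
\end{rem}

\section{Singularity categories}\label{sec:singularities}

For this section, $R$ is a complete Gorenstein local ring containing a field.

\begin{chunk}\label{setup}
The categories $\stgf{R}$, $\msf{K}_{\mathrm{ac}}(\msf{Inj}(R))$ and $\underline{\smash{\msf{GProj}}}(R)$ are triangle equivalent. They are compactly generated, and their compact objects are $\stcm{R}$; see \cite{krstable} and \cite[\S 3]{bird}. No idempotent completion is needed, as $R$ is complete. The category $\stcm{R}$ is $R$-linear with finitely generated Hom modules. Since $R$ is excellent, it is the thick closure of a single object by \cite[Theorem 1.1]{it}.

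Recall that $R$ has \emph{finite}, respectively \emph{countable}, \emph{Cohen--Macaulay type} if it has finitely many, respectively countably many, isomorphism classes of indecomposable maximal Cohen--Macaulay modules.
\end{chunk}

\begin{thm}\label{gorenstein}
The following are equivalent:
\begin{enumerate}
\item $\stgf{R}$ satisfies Brown--Adams representability;
\item for all Gorenstein flat cotorsion modules $M$ and $N$, every natural transformation $\underline{\Hom}(-,M)\to\underline{\Hom}(-,N)$ of functors on $\stcm{R}$ is induced by a homomorphism $M\to N$;
\item $R$ has countable Cohen--Macaulay type.
\end{enumerate}
\end{thm}

\begin{proof}
The first two conditions are equivalent by \ref{pgldim}. By the Krull--Schmidt property, the third says that $\stcm{R}$ has countably many isomorphism classes. In view of \ref{setup}, the result follows from Theorem~\ref{main}.
\end{proof}

Beligiannis \cite[Theorem 4.20]{belcm} showed that $R$ has finite Cohen--Macaulay type if and only if every Gorenstein projective $R$-module is a direct sum of finitely generated ones, which is to say that $\stgf{R}$ has pure global dimension zero. Putting this together with Theorem~\ref{gorenstein}, we see that the pure structure distinguishes the following three cases.

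\begin{cor}\label{trichotomy}
The pure global dimension of $\stgf{R}$ is
\begin{enumerate}
\item zero if $R$ has finite Cohen--Macaulay type;
\item one if $R$ has countable, but not finite, Cohen--Macaulay type;
\item at least two otherwise.
\end{enumerate}
In the last case it is exactly two if $R$ has cardinality $\aleph_{1}$.
\end{cor}

\begin{proof}
Only the last sentence needs an argument. If $R$ has cardinality $\aleph_{1}$, then there are at most $\aleph_{1}$ finitely generated $R$-modules up to isomorphism. So every submodule of a representable module has at most $\aleph_{1}$ generators, and Lemma~\ref{upper} applies.
\end{proof}

For hypersurfaces the rings in the first two cases are known explicitly.

\begin{cor}\label{hypersurface}
Let $k$ be an uncountable algebraically closed field of characteristic zero. Let $R=k[[x,y,z_{2},\dots,z_{d}]]/(f)$, where $d\geq 1$ and $f$ is non-zero of order at least two. Then $\stgf{R}$ satisfies Brown--Adams representability if and only if $R$ is isomorphic to the hypersurface defined by $g+z_{2}^{2}+\cdots+z_{d}^{2}$, where $g$ is one of
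\[
\begin{array}{lll}
A_{n}\colon\ x^{2}+y^{n+1}\ \ (n\geq 1), & D_{n}\colon\ x^{2}y+y^{n-1}\ \ (n\geq 4), & \\[2pt]
E_{6}\colon\ x^{3}+y^{4}, & E_{7}\colon\ x^{3}+xy^{3}, & E_{8}\colon\ x^{3}+y^{5},\\[2pt]
A_{\infty}\colon\ x^{2}, & D_{\infty}\colon\ x^{2}y. &
\end{array}
\]
The pure global dimension is one for $A_{\infty}$ and $D_{\infty}$, and zero for the others.
\end{cor}

\begin{proof}
By \cite{bgs} and \cite{knorrer}, the hypersurfaces of finite Cohen--Macaulay type are those in the first two rows, and those of countable but not finite type are $A_{\infty}$ and $D_{\infty}$; see also \cite[Chapters 9 and 14]{lw}. Now apply Corollary~\ref{trichotomy}.
\end{proof}

\begin{ex}
Let $R=k[[x,y,z]]/(x^{3}+y^{3}+z^{3})$. When $k=\overline{\mathbb{Q}}$, the category $\stcm{R}$ has finite dimensional Hom spaces and a single generator. It is therefore countable, and Brown--Adams representability holds by Neeman's theorem.

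When $k=\mathbb{C}$ it fails, by Corollary~\ref{hypersurface}: some natural transformation between the functors of two Gorenstein flat cotorsion modules is induced by no homomorphism. If the continuum hypothesis holds, then the pure global dimension is two by Corollary~\ref{trichotomy}. In that case every cohomological functor on $\stcm{R}$ still comes from a Gorenstein flat cotorsion module, by \cite[Remark 11.12]{bel}, so the failure concerns only the morphisms.
\end{ex}

\end{document}
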